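# Convergence of Solutions of Reaction–Diffusion and Porous Medium Equations in $\mathbb R^N$ with Degenerate Reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded solutions of $u_t=\Delta u^m+f(u)$ in $\mathbb R^N$, $N\ge2$, $m\ge1$, with nonnegative compactly supported data and no symmetry. Known convergence theorems for such data need a spectral gap at infinity. We prove convergence to a single stationary solution without this gap, and with no assumption on the set of ground states. For $m=1$ the result covers every real analytic $f$ when $N=2$ or $N\ge7$; in the other dimensions it leaves out five pairs of dimension and order of vanishing. For all $m\ge1$ it classifies the limits for combustion reactions when $N\ge3$, and for degenerate bistable and monostable reactions.

## 1. Introduction

A basic question about the equation
$$u_t=\Delta u+f(u),\qquad x\in\mathbb R^N,\ t>0,$$
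is whether a bounded nonnegative solution with compactly supported data must converge to a stationary solution. For $N=1$, Du and Matano [DM] proved in 2010 that it does, for every locally Lipschitz $f$ with $f(0)=0$. Their tool, the zero number, is not available for nonradial solutions in higher dimensions, and there the known theorems need a spectral gap.

After [FP, CDE1], Busca, Jendoubi and Poláčik [BJP] proved in 2002 that uniformly decaying solutions converge if $f'(0)<0$; see [R] for recent work without compact support. In 2015, Du and Poláčik [DP] proved the general result, assuming $f'<0$ at certain zeros of $f$. This leaves out combustion reactions, degenerate bistable reactions, and monostable ones such as $u^p(1-u)$. For these, Muratov and Zhong [MZ] obtained convergence in 2017 for radially decreasing data, assuming that the set of ground states is totally disconnected. Without a gap, convergence can fail: Poláčik and Yanagida [PY] found slowly decaying solutions of $u_t=\Delta u+u^p$ that drift forever along a family of ground states.

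We consider, for $N\ge2$ and $m\ge1$,
$$u_t=\Delta u^m+f(u)\ \ \text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{CP}$$
For $m>1$, Lou and Zhou [LZ] proved general convergence on the line. Zhou [Z] recently treated radial solutions with combustion reactions; for $N\ge3$ he assumes that no nonconstant radial stationary solution tends to the ignition temperature. The only nonradial result of this kind that we know for $m>1$ concerns $f=u^m-u/(m-1)$ [CDE2].

Our standing assumptions are:

- **(F)** $f\in C^2([0,\infty))$ and $f(0)=0$.
- **(I)** $u_0\in C(\mathbb R^N)$, $0\le u_0\not\equiv0$, and $\operatorname{spt}u_0\subset B_{R_0}$.

A *ground state based at $\gamma$* is a stationary solution $U(|x|)$ with $U'(r)<0$ for $r>0$ and $U(\infty)=\gamma$. A zero $\gamma$ of $f$ is *dominant* if $\int_s^\gamma\tau^{m-1}f(\tau)\,d\tau\ge0$ for all $s\in[0,\gamma]$.

A zero has *order $p$* if $f(u)=(u-\gamma)^pg(u)$ near $\gamma$, with $g\in C^2$ and $g(\gamma)\ne0$. For $p=1$ we only ask that $f'(\gamma)\ne0$. Here $p\ge1$, and $p$ is an integer if $\gamma>0$. Put
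$$P=p\ \text{ if }\gamma>0,\qquad P=p/m\ \text{ if }\gamma=0,\qquad p_S=\tfrac{N+2}{N-2}.$$
A dominant zero is *admissible* if it is of one of the following types.

- **(S)** It has finite order and $g(\gamma)<0$. If $\gamma=0$ and $m>1$, we also require $P>1$.
- **(U)** It has finite order and $g(\gamma)>0$. If $N\ge3$, we also require $P\notin(\frac N{N-2},p_S]$.
- **(C)** $N\ge3$ and $\gamma\le\theta$, where $f=0$ on $[0,\theta]$, $\theta>0$, and $f$ is positive and nondecreasing on some interval $(\theta,\theta+\delta)$.

**Theorem 1.1 (General convergence theorem).** *Assume (F) and (I). Let $u$ be a bounded solution of (CP), and set*
$$\gamma=\lim_{R\to\infty}\sup\{u(x,t):|x|\ge R,\ t\ge0\}.$$
*Then $\gamma$ is a dominant zero of $f$. If it is admissible, then $u(\cdot,t)$ converges locally uniformly, as $t\to\infty$, to one of the following:*

*(i) the constant $\gamma$;*

*(ii) $U(\cdot-z)$, where $U$ is a ground state based at $\gamma$ and $|z|\le R_0$.*

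*In type (C) necessarily $\gamma=0$. If $\gamma=0$, the convergence is uniform.*

**Theorem 1.2.** *Let $m=1$, and let $f$ be real analytic on $[0,\infty)$ with $f(0)=0$. If $N=2$ or $N\ge7$, every bounded solution with data (I) converges. For $3\le N\le6$ the same holds unless $f$ has a zero of order $p$ at which $f^{(p)}>0$ and*
$$(N,p)\in\{(3,4),(3,5),(4,3),(5,2),(6,2)\}.$$
*For $m>1$ these statements hold for every solution with $\gamma>0$.*

**Theorem 1.3.** *Assume (F) and (I). Let $f(1)=0$, $f<0$ on $(1,\infty)$, and suppose one of the following.*

- *Combustion: $N\ge3$, $f=0$ on $[0,\theta]$, $f>0$ on $(\theta,1)$, and $f$ is nondecreasing near $\theta$.*
- *Bistable: $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, $\int_0^1s^{m-1}f(s)\,ds>0$, and $0$ has order $p>m$.*
- *Monostable: $f>0$ on $(0,1)$, and $0$ has order $p$, with $p/m\notin(\frac N{N-2},p_S]$ if $N\ge3$.*

*Then $u\to1$ locally uniformly, or $u\to0$ uniformly, or $u$ converges uniformly to one translate of one ground state based at $0$.*

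**Remark 1.4.** We do not treat the following cases:

- type (U) with $P\in(\frac N{N-2},p_S]$;
- zeros of infinite order other than (C);
- $m>1$, $\gamma=0$ and $f\sim-u^p$ with $p\le m$. This includes the compactly supported (Type II) ground states of [LZ].

Also, Theorem 1.1 asks more smoothness of $f$ than [DP].

The proof has three main ingredients.

1. Uniform decay estimates at a degenerate zero, which give finite local dissipation. They use the methods of Kaplan [K], Levine [L] and Giga–Kohn [GK].
2. A weighted $L^1$ distance between $u$ and its mirror image, which shows that the center travels a path of finite length. It is related to the $L^1$ theory of viscous shocks [FS].
3. A substitute for the zero number. It combines an entropy in the spirit of Kruzhkov and Zelenyak [Kr, Ze] with the planar argument of Matano [M].

Section 2 identifies $\gamma$. Section 3 proves the decay estimates and quasi-convergence, Section 4 treats the center, and Section 5 completes the proof of Theorem 1.1. Section 6 gives the applications. One case of the decay estimate is proved in the Appendix.

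We use the following notation.

- $r=|x|$, $W=u^m$, $\Gamma=\gamma^m$, $\Theta=\theta^m$ and $v=W-\Gamma$.
- $h(W)=f(W^{1/m})$, $H(W)=\int_0^Wh$ and $a(W)=\frac1mW^{1/m-1}$, so that $a(W)W_t=\Delta W+h(W)$.
- $M(r)=\sup\{W(x,t):|x|\ge r,\ t\ge0\}$, which decreases to $\Gamma$.
- $\chi$ is a smooth radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$.
- We also call $\Phi=U^m$ a ground state.

## 2. Preliminaries

### 2.1. Well-posedness and basic inequalities

Solutions are understood in the very weak sense. They obey the comparison principle, are classical where positive, and are uniformly Hölder continuous for $t\ge1$ [S, V]. On bounded time intervals, $u$ has compact support if $m>1$ and Gaussian decay if $m=1$.

The usual approximation by smooth solutions gives Kato's inequality for two solutions,
$$\partial_t(u_1-u_2)_+\le\Delta(W_1-W_2)_++\mathbf 1_{\{u_1>u_2\}}\big(h(W_1)-h(W_2)\big).\tag{2.1}$$
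It also gives the energy inequality: with $E=\int\big(\frac12|\nabla W|^2-H(W)\big)dx$,
$$E(t)+\int_s^t\!\!\int u_tW_t\le E(s),\qquad 0<s<t.\tag{2.2}$$
Here $u_tW_t$ means $\frac{4m}{(m+1)^2}|\partial_tu^{(m+1)/2}|^2$.

### 2.2. Monotonicity outside of the initial support

**Lemma 2.1.** *If $|y|^2-|x|^2\ge2R_0|y-x|$, then $u(x,t)\ge u(y,t)$. In particular:*

*(a) $u(x,t)\ge u(y,t)$ if $|y|\ge|x|+2R_0$;*

*(b) $x\cdot\nabla W\le0$ and $|x\wedge\nabla W|\le R_0|\nabla W|$ at points with $r>R_0$ and $W>0$;*

*(c) $u(x+3|\xi|x/r,t)\le u(x+\xi,t)\le u(x-3|\xi|x/r,t)$ if $|\xi|\le2$ and $r$ is large.*

*Proof.* The hyperplane bisecting $x$ and $y$ leaves $B_{R_0}$ on the side of $x$. Compare $u$ with its reflection on the other side, where $u_0=0$. This is Aleksandrov's principle, as used in [LZ]. $\square$

### 2.3. The level at infinity

**Lemma 2.2.** *$\gamma$ is a dominant zero. If $\gamma>0$ is of type (S) or (U), then $H(s)<H(\Gamma)$ for $0\le s<\Gamma$.*

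*Proof.* We may assume $\gamma>0$.

*Step 1. Dominance.* Let $s_0$ be the largest maximum point of $H$ on $[0,\Gamma]$, and suppose $s_0<\Gamma$. For small $\delta$, solve
$$\psi'=-\sqrt{2(H(s_0)-H(\psi))},\qquad\psi(0)=\Gamma+\delta,$$
continuing by $s_0$ if this value is reached. For large $R$ and any unit vector $e$, the stationary solution $\psi(x\cdot e-R)$ lies above $W$ in $\{x\cdot e>R\}$. So $\Gamma\le s_0$, a contradiction. Hence $H\le H(\Gamma)$ on $[0,\Gamma]$, and $f(\gamma)\ge0$.

*Step 2. $f(\gamma)=0$.* Let $\xi'=f(\xi)$, and suppose $u(\cdot,t_0)\ge\xi(0)$ in $B_R$. Take $|x_0|=R/2$ and $\varphi=\exp(-\sqrt{1+|x-x_0|^2})$. By (2.1),
$$\int(\xi(t)-u(x,t_0+t))_+\varphi\,dx\le Ce^{Ct-R/4}\qquad\text{while }\xi\le\gamma+1.$$
Near $x_0$ we have $u\le\gamma+o(1)$ as $R\to\infty$. So $\xi$ cannot reach a fixed level $\gamma+\delta$ before time $cR$.

By Lemma 2.1(a), any $\xi(0)<M(R+2R_0)^{1/m}$ is allowed. This excludes $f(\gamma)>0$. In type (U) it also gives $M(R)-\Gamma\le CR^{-1/(P-1)}$. Thus in both types $H(s)\le H(\Gamma)+o(1/R)$ on $[\Gamma,M(R)]$.

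*Step 3. Strictness.* In both types $h>0$ just below $\Gamma$. Suppose $s_0$ is the largest $s<\Gamma$ with $H(s)=H(\Gamma)$. Fix $s_0<s_1<s_2<\Gamma$. Let $j$ equal $0$ below $s_1$, equal a small $\eta>0$ above $s_2$, and be linear in between. For large $R$, solve
$$\psi'=-\sqrt{2(H(\Gamma)-H(\psi)+j(\psi)/R)},\qquad\psi(R)=M(R).$$
Then $\psi$ reaches $s_1$ before $r=R+C\sqrt R$, and it tends to $s_0$. Moreover $\psi''+h(\psi)=j'(\psi)/R\le\frac{N-1}r|\psi'|$ if $\eta$ is small. So $\psi(r)$ is a supersolution outside $B_R$, and $\Gamma\le s_0$, a contradiction. $\square$

**Lemma 2.3.** *Let $\gamma>0$, $H<H(\Gamma)$ on $[0,\Gamma)$, and $h>0$ just below $\Gamma$. For each $\delta>0$ there is $c>0$ such that $W\ge\Gamma-\delta$ for $r\le ct$ and large $t$.*

*Proof.* We follow [AW]. Take $s\in(\Gamma-\delta,\Gamma)$ close to $\Gamma$. For small $\kappa>0$, the function $Q(\sigma)=\int_\sigma^s[h-\kappa(1+a)]$ is positive on $[0,s)$. The solution of $\psi'=-\sqrt{2Q(\psi)}$ descends from $s$ to $0$ on a bounded interval; extend it by these constants.

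In the transition region, $\psi''+h(\psi)=\kappa(1+a(\psi))$. So $\psi(r-L-2ct)$ is a subsolution for small $c$ and large $L$. At some time $W>s$ on a ball containing its initial support, and comparison finishes the proof. $\square$

## 3. Decay Estimates and Quasi-convergence

From now on $\gamma$ is admissible.

### 3.1. Scale invariant bounds

First, type (U) with $\gamma=0$ and $P\le1$ does not occur. Indeed, we would have $h(W)\ge cW$ outside a ball. Test the equation with the principal Dirichlet eigenfunction $\varphi$ of a large distant ball. Then $y=\int u\varphi$ satisfies $y'\ge cy^m$, so $y\equiv0$. But $u$ lies above a small solution of $u_t=\Delta u^m$, whose support eventually covers that ball.

In types (S) and (U), put $\alpha=2/(P-1)$ if $P>1$, and $\alpha=N$ if $P=1$.

**Lemma 3.1.** *In types (S) and (U), $v\le Cr^{-\alpha}$. If $\gamma>0$, then for large $t$,*
$$v\ge-Ct^{-\alpha/2}\ \ (r\le ct),\qquad |v|+r|\nabla v|\le Cr^{-\alpha}\ \ (1\le r\le4\sqrt t).\tag{3.1}$$
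*If $\gamma>0$ is of type (U), let $a(Z)Z'=h(Z)$, with $Z(0)$ slightly below $\Gamma$. For each large $L$ there are $K$ and $C$ such that*
$$W\le Z(t)+Cr^{-\alpha}\Big(\frac{1+t}{r^2}\Big)^L\qquad\text{for }r\ge K\sqrt{1+t}.\tag{3.2}$$

*Proof.* If $P=1$, we use the argument below with an exponent slightly larger than $1$, and interior estimates on unit cylinders. So let $P>1$.

Take $\rho$ large and $\varphi\ge0$ supported in $\rho\le r\le2\rho$, with $|\Delta\varphi|\le C\rho^{-2}\varphi^{1/P}$. Write $\langle\cdot\rangle$ for the mean with weight $\varphi$. Inequality (2.1) and the inequalities of Young and Jensen give:

- in type (S), $y=\langle(u-\gamma)_+\rangle$ satisfies $y'\le-cy^p+C\rho^{-\alpha P}$ and $y(0)=0$;
- if $\gamma>0$, $y=\langle(u-\gamma)_-\rangle$ satisfies the same inequality for $t\ge C\rho$, by Lemma 2.3;
- in type (U), $y=\langle u-\gamma\rangle$ is bounded and satisfies $y'\ge c|y|^p-C\rho^{-\alpha P}$, for all $t$ if $\gamma=0$ and for $t\ge C\rho$ if $\gamma>0$.

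In the first and third cases it follows that $y\le C\rho^{-\alpha P/p}$. In the second, with $\rho=ct$, we get $y\le Ct^{-\alpha/2}$. Lemma 2.1(a) turns these into pointwise bounds, and scaled interior estimates give the gradient bound.

This proves everything except the upper bounds at a positive zero of type (U). There we have obtained $v\le C\min(r,t)^{-\alpha}$, so it suffices to prove (3.2).

Let $\psi$ be the last term of (3.2). For large $C$, the inequality is strict at $t=0$, at $r=K\sqrt{1+t}$, and for large $r$. Suppose there is a first contact point. There $v_+^{P-1}\le C/(1+t)$, and therefore
$$a(W)\frac{L\psi}{1+t}\le\Delta\psi+h(W)-h(Z)+(a(Z)-a(W))Z'\le C\Big(\frac{L^2}{K^2}+1\Big)\frac{\psi}{1+t},$$
with $C$ independent of $K$ and $L$. This is impossible if we take first $L$ and then $K$ large. $\square$

**Lemma 3.2.** *If $\gamma=0$, or in type (C), then $\int_1^\infty\!\int u_tW_t<\infty$.*

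*Proof.* We show that $E$ is bounded below. In type (S) this is clear, since $H(W)\le0$ outside a fixed ball. In the other types, $Wh(W)\ge qH(W)$ outside a fixed ball for some $q>2$. So $\mathcal I=\frac1{m+1}\int u^{m+1}$ satisfies
$$\mathcal I'=\int\big(Wh(W)-|\nabla W|^2\big)\ge q\mathcal J,\qquad\mathcal J:=-E-C.$$
Suppose $\mathcal J$ becomes positive. Then (2.2) and the Cauchy–Schwarz inequality give
$$\mathcal J'\ge\frac m{m+1}\frac{\mathcal I'^2}{\mathcal I}\ge\frac{qm}{m+1}\,\mathcal J\,\frac{\mathcal I'}{\mathcal I}.$$
Hence $\mathcal I'\ge c\,\mathcal I^{qm/(m+1)}$. The exponent exceeds $1$, so $\mathcal I$ blows up in finite time, which is impossible. $\square$

### 3.2. Fast decay

Put $\mu=0$ if $N=2$. If $N\ge3$, fix $\mu\in(\frac{N-2}2,N-2)$, as close to $N-2$ as needed below.

**Proposition 3.3.** *In types (S) and (C), and in type (U) with $N\ge3$ and $P>p_S$, we have $v\le Cr^{-\mu}$. In type (C), $\gamma=0$.*

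*Proof.* In type (S), compare with $\Gamma+\delta(R/r)^{N-2}$.

In type (U) we have $\alpha<\frac{N-2}2$. For a fixed small $\varepsilon$ and all large $R$, the function $\Gamma+\varepsilon R^{-\alpha}(R/r)^\mu$ is a supersolution outside $B_R$. In type (C) we use $\varepsilon(R/r)^\mu$ with $\varepsilon=\Theta/2$, and we put $\alpha=0$.

If for some large $R$ the solution never reaches this barrier on $\partial B_R$, we are done. Otherwise there are $R_n\to\infty$ and first times $t_n$ at which it does. For $t\le t_n$ the solution lies below the barrier outside $B_{R_n}$. We derive a contradiction. The case of a positive zero of type (U) is treated in the Appendix.

In the other cases put
$$W_n(y,s)=R_n^\alpha\,W\big(R_ny,\ t_n+R_n^{2+\alpha-\alpha/m}s\big),\qquad0\le s\le1.$$
By Lemma 3.2, the dissipation of $W_n$ is $O(R_n^{2\alpha+2-N})$, which tends to $0$. So $W_n(\cdot,s)^{(m+1)/2m}-W_n(\cdot,0)^{(m+1)/2m}\to0$ in $L^2$, uniformly in $s$.

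By Lemma 2.1(a) and Helly's theorem, a subsequence converges almost everywhere to a radial nonincreasing function $V(y)$. It satisfies $\varepsilon\le V\le C|y|^{-\alpha}$ in $B_1$, and $V\le\varepsilon|y|^{-\mu}$ outside $B_1$.

In type (U), $\Delta V+cV^P=0$ for $y\ne0$. The Pohozaev function
$$r^N\Big(\tfrac12V'^2+\tfrac{c}{P+1}V^{P+1}\Big)+\tfrac{N-2}2r^{N-1}VV'$$
is decreasing and nonconstant, because $P>p_S$. But it tends to $0$ both at $0$ and at $\infty$, a contradiction.

In type (C), $V\le\Theta$, and $-\Delta V$ is the weak limit of $R_n^2h(W_n)$ away from the origin. By Lemma 2.1(a) and the monotonicity of $h$, this limit is nonnegative and radially nonincreasing. It vanishes where $V<\Theta$, and also in the interior of $\{V=\Theta\}$. Hence it vanishes identically. So $V$ is bounded and harmonic in $\mathbb R^N\setminus\{0\}$, and thus constant, a contradiction. $\square$

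In the cases covered by Proposition 3.3 there is $\eta_0>0$ such that, for large $r$,
$$h'(s)\le Cr^{-2-\eta_0}\qquad\text{if }(\Gamma-\delta)_+\le s\le M(r).\tag{3.3}$$
In types (S) and (C) we even have $h'(s)\le0$.

Let $R$ be large, and let $\mathfrak c(x)$ obey the same bound. Then $r^{-\mu}$ is a supersolution of $\Delta+\mathfrak c$ outside $B_R$. Moreover, the maximum principle holds there for functions that are $O(r^{-\mu})$: compare with $r^{-(N-2)/2}$, or with $\log r$ if $N=2$. We call this the *exterior maximum principle*.

### 3.3. Quasi-convergence

**Proposition 3.4.** *For every $L$, $\int_1^\infty\!\int_{B_L}u_tW_t<\infty$.*

*Proof.* By Lemma 3.2 we may assume $\gamma>0$. Put $\mathcal E=\frac12|\nabla W|^2-H(W)+H(\Gamma)$ and $\varphi=\chi^2(x/\ell)$, where $\ell=t^\kappa$ and $0<\kappa\le\frac12$. For large $t$,
$$\frac d{dt}\int\varphi\mathcal E+\frac12\int\varphi\,u_tW_t\le C\int_{\ell\le r\le2\ell}\big(\ell^{-2}|\nabla W|^2+t^{-1}|v|^{P+1}\big).\tag{3.4}$$
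By Lemma 3.1 and Proposition 3.3, $\int v_+^{P+1}$ is bounded. So $\int\varphi\mathcal E$ is bounded below, and it suffices to make the right side of (3.4) integrable in time. If $2\alpha>N-2$, this follows from (3.1) with $\kappa=\frac12$.

Let $2\alpha\le N-2$. Then $P\ge p_S$ and $v\le Cr^{-\mu}$. We claim that, for small $\varepsilon>0$,
$$|\nabla W|\le C\Lambda,\qquad\Lambda:=r^{1-N+\varepsilon}+r^{1-\varepsilon}t^{-1-(\alpha-\varepsilon)/2},\qquad1\le r\le\sqrt t.$$
If not, choose $(x_n,t_n)$ at which $|\nabla W|/\Lambda$ attains its maximum over $t\le t_n$, with these maxima tending to infinity. By (3.1), $r_n=|x_n|\to\infty$ and $r_n^2/t_n\to0$.

Rescale $x=r_ny$ and $t=t_n+r_n^2s$, and divide $\nabla W$ by $|\nabla W(x_n,t_n)|$. Each component solves $\partial_t(a(W)w)=\Delta w+h'(W)w$. In the new variables $a(W)\to a(\Gamma)$ in $C^1$, and $r_n^2h'(W)\to0$.

By Lemma 2.1(b), the limit is $-Q(|y|,s)\,y/|y|$ with $Q\ge0$. Thus
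$$a(\Gamma)Q_s=Q_{rr}+\tfrac{N-1}rQ_r-\tfrac{N-1}{r^2}Q .$$
For $s\le0$, $Q$ lies below a convex combination of $r^{1-N+\varepsilon}$ and $r^{1-\varepsilon}$, with equality at $(1,0)$. That combination is a strict supersolution. This contradiction proves the claim.

The right side of (3.4) is now at most
$$C\big(\ell^{2\varepsilon-N}+\ell^Nt^{-2-\alpha+\varepsilon}+t^{-1}\ell^{N-\mu(P+1)}\big).$$
This is integrable if $\varepsilon$ is small and $\kappa$ is slightly larger than $1/(N-2\varepsilon)$. $\square$

**Proposition 3.5.** *Either $u\to\gamma$ locally uniformly, or we are in a case of Proposition 3.3 and every limit point of $W(\cdot,t)$ is a ground state $\Phi$ centered in $\overline B_{R_0}$. In the second case, uniformly in $\Phi$,*
$$|\Phi'|\le Cr^{1-N},\qquad|\Phi''|\le Cr^{-N}.\tag{3.5}$$

*Proof.* By Proposition 3.4, every limit point $\Phi$ is stationary. It satisfies $\Phi\ge\Gamma$ and tends to $\Gamma$ at infinity. By the strong maximum principle, $\Phi\equiv\Gamma$ or $\Phi>\Gamma$.

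In type (U) with $N=2$ or $P\le\frac N{N-2}$, the inequality $-\Delta w\ge cw^P$ has no positive solution in an exterior domain [AS]. Hence $\Phi\equiv\Gamma$.

In the other cases let $\Phi>\Gamma$. We use moving planes, as in [LN]. Lemma 2.1 starts the planes at distance $R_0$ from the origin, and the exterior maximum principle lets them move on. So $\Phi$ is radial about a point of $\overline B_{R_0}$, with $\Phi'<0$ and $\Phi''(0)<0$.

We have $|h(\Phi)|\le Cr^{-N}$ and $\int|h(\Phi)|\le C$. In type (U) this follows from $\mu P>N$. In types (S) and (C) it holds because $-h(\Phi)$ is eventually nonnegative and nonincreasing, while $r^{N-1}\Phi'<0$. This gives (3.5).

Finally, $\max\Phi-\Gamma$ is bounded away from zero. Otherwise $w=\Phi-\Gamma$ would solve $\Delta w+\mathfrak cw=0$ with $\mathfrak c\le\frac{(N-2)^2}{8r^2}$. Then $w=0$, by Hardy's inequality or the maximum principle. Since the limit set is connected, the two alternatives do not mix. $\square$

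## 4. Convergence of the Center

In Sections 4 and 5 the second alternative of Proposition 3.5 holds. Then $W(\cdot,t)$ approaches its limit set in $C^2_{loc}$, and $W_t\to0$ locally uniformly. For large $t$ it has a unique maximum point $\xi(t)$, which is nondegenerate.

Let $z(t)$ be the piecewise linear interpolation of the points $\xi(n)$. Put $\widetilde W(x,t)=W(z(t)+x,t)$, and let $\overline W$ be its spherical mean.

**Proposition 4.1.** *For every $L$,*
$$\int^\infty\Big(|\dot z|+\|\widetilde W-\overline W\|_{C^1(B_L)}\Big)dt<\infty.$$

*Proof.* Fix a unit vector $e$, and choose coordinates with $e=e_1$. All constants will be independent of $e$. Put $\Pi=\{y_1>0\}$, $B_L^+=B_L\cap\Pi$ and $\bar y=(-y_1,y')$. For bounded $\lambda$, define
$$w^\lambda(y,t)=W(\lambda e+y,t)-W(\lambda e+\bar y,t),\qquad q^\lambda(y,t)=u(\lambda e+y,t)-u(\lambda e+\bar y,t).$$
Let $\mathfrak c$ be the difference quotient of $h$ between the two values of $W$. By (2.1),
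$$\nu^\lambda:=\Delta|w^\lambda|+\mathfrak c|w^\lambda|-\partial_t|q^\lambda|$$
is a nonnegative measure in $\Pi\times(0,\infty)$.

*Step 1. The weight.* Choose limit ground states $\Phi_n$, centered on $\partial\Pi$, such that $W(\xi_1(n)e+\cdot,n)-\Phi_n\to0$ in $C^2_{loc}$. Then $\Phi_{n+1}-\Phi_n\to0$. Put $\psi_n=-\partial_1\Phi_n$ and $a_n=a(\Phi_n)$. In $\Pi$ we have $\psi_n>0$ and $\Delta\psi_n+h'(\Phi_n)\psi_n=0$.

Let $\chi_t=\chi(y/\sqrt t)$ if $\gamma>0$, and $\chi_t=1$ if $\gamma=0$. By Section 3 there is $\sigma>0$ such that $|u-\gamma|\le Cr^{-\sigma}$, for $r\le4\sqrt t$ in the first case and everywhere in the second. Fix $0<\eta<\min(\sigma,1)$, and put
$$\psi_*=y_1(1+|y|^2)^{-(N-\eta)/2}.$$
Then $\Delta\psi_*\le-\eta(N-\eta)\psi_*/(1+|y|^2)$. By (3.3) and (3.5), we can fix $R$ so large that, on the support of $\chi_t$,
$$(\Delta+\mathfrak c)\psi_*\le C_0\,y_1\mathbf 1_{B_R}-\frac{3c_0\psi_*}{1+|y|^2},\tag{4.1}$$
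and such that
$$\int_{\Pi\setminus B_R}a_n\psi_n^2\le\frac{\mathfrak m_n}8,\qquad\mathfrak m_n:=\int_{B_R^+}a_n\psi_n^2.$$

In polar coordinates, $\psi_*\,dy$ is at most $Cr^\eta\,dr$ times surface measure. Lemma 2.1 bounds $|q^\lambda|$ by a radial increment of $u$ over a bounded distance. It bounds $|q^{\lambda+s}-q^\lambda|$ by radial increments over a distance $C|s|$. Integrating in $r$ gives
$$\int_{\Pi\setminus B_L}|q^\lambda|\chi_t\psi_*\le CL^{\eta-\sigma},\qquad\int_\Pi|q^{\lambda+s}-q^\lambda|\chi_t\psi_*\le C|s|.\tag{4.2}$$
The first bound also holds with $\mathbf 1_{B_{2\sqrt t}}$ in place of $\chi_t$.

For small $\varepsilon$ and large $\rho$, to be fixed below, set
$$\Psi_n=\chi(y/\rho)\psi_n+\varepsilon\chi_t\psi_*,\qquad\mathcal N_n(\lambda,t)=\int_\Pi|q^\lambda|\Psi_n\,dy.$$
Let $\lambda_n$ minimize $\mathcal N_n(\lambda,n)$ over $|\lambda-\xi_1(n)|\le1$. By (4.2), $\mathcal N_n(\xi_1(n),n)\to0$, and therefore $\lambda_n-\xi_1(n)\to0$.

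Write $w_n,q_n,\nu_n$ for the quantities with $\lambda=\lambda_n$, and define
$$A_n=\sup_{B_R\times[n,n+1]}|w_n|,\qquad D_n=\int_n^{n+1}\!\!\int_\Pi\frac{\chi_t\psi_*|w_n|}{1+|y|^2},\qquad K_n=\int_{B_{2R}^+\times(n,n+1)}\psi_n\,d\nu_n,$$
$$G_n=\mathcal N_{n+1}(\lambda_n,n+1)-\mathcal N_{n+1}(\lambda_{n+1},n+1)\ge0.$$
Below, $n$ is always large, depending on $\varepsilon$ and $\rho$.

*Step 2. Moving the plane.* For $\lambda$ near $\lambda_n$ we have $\partial_\lambda q^\lambda=-2a_n\psi_n+o(1)$ on bounded sets. Combine this with the choice of $R$ and with (4.2). For small $\varepsilon$ and $s=o(1)$ we obtain, at time $n+1$,
$$\Big|\mathcal N_{n+1}(\lambda_n+s)-\mathcal N_{n+1}(\lambda_n)-\int_{B_R^+}\big(|q_n-2sa_n\psi_n|-|q_n|\big)\psi_n\Big|\le\mathfrak m_n|s|.\tag{4.3}$$

Take $s=\lambda_{n+1}-\lambda_n$. Since $G_n\ge0$, we get $\mathfrak m_n|s|\le2\int_{B_R^+}|q_n|\psi_n$. On bounded sets, $w_n$ is odd in $y_1$ and solves a uniformly parabolic linear equation with bounded coefficients. Interior estimates therefore give
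$$|\lambda_{n+1}-\lambda_n|\le CD_n,\qquad\sup_{n\le t\le n+1}\|w_n\|_{C^1(B_L)}\le C_L(D_{n-1}+D_n).\tag{4.4}$$
Taking $s=\pm\kappa$ in (4.3) gives a second consequence:
$$\pm q_n(\cdot,n+1)\ge2\kappa\,a_n\psi_n\ \text{ in }B_R^+\quad\Longrightarrow\quad G_n\ge\kappa\,\mathfrak m_n.\tag{4.5}$$

*Step 3. The basic inequality.* Test $\nu_n$ with $\Psi_n$ over $(n,n+1)$. There is no boundary term, since $w_n$ and $\Psi_n$ both vanish on $\partial\Pi$. The terms are estimated as follows.

- By (4.1), the term $\varepsilon\chi_t(\Delta+\mathfrak c)\psi_*$ contributes at most $\varepsilon(C_1A_n-3c_0D_n)$.
- By (3.5), the terms with derivatives of $\chi(y/\rho)$ are $O(y_1\rho^{-N-2})$ on $\rho\le|y|\le2\rho$. They contribute at most $C\rho^{-\eta}D_n$. We fix $\rho=\rho(\varepsilon)$ so that this is at most $\varepsilon c_0D_n$.
- The term $(\mathfrak c-h'(\Phi_n))\chi(y/\rho)\psi_n$ contributes $o(1)D_n$. So does the replacement of $\Psi_n$ by $\Psi_{n+1}$ at time $n+1$.
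- The terms with derivatives of $\chi_t$ are $O(\psi_*/t)$ on $\sqrt t\le|y|\le2\sqrt t$. By (4.2), they contribute at most $Cn^{-1-(\sigma-\eta)/2}$.

Writing $\mathcal N_n=\mathcal N_n(\lambda_n,n)$, we arrive at
$$\mathcal N_{n+1}-\mathcal N_n\le-K_n-G_n+\varepsilon(C_1A_n-c_0D_n)+Cn^{-1-(\sigma-\eta)/2}.\tag{4.6}$$

*Step 4. For each $\delta>0$ there is $C_\delta$, independent of $\varepsilon$, such that for large $n$*
$$A_n\le C_\delta(K_n+G_n)+\delta(D_{n-1}+D_n).\tag{4.7}$$
Suppose not. Then along a sequence, in which $e$ and $\varepsilon$ may vary, we have $D_{n-1}+D_n\le A_n/\delta$ and $(K_n+G_n)/A_n\to0$.

By interior estimates, a subsequence of $w_n(\cdot,n+\cdot)/A_n$ converges in $C^1$ in $y$ on $B_{2R}\times[0,1]$. The limit $V$ is odd in $y_1$, is not identically zero, and solves $a(\Phi)V_t=\Delta V+h'(\Phi)V$ for a ground state $\Phi$.

Since $K_n/A_n\to0$, the function $|V|$ solves the same equation in $B_{2R}^+\times(0,1)$. By the strong maximum principle and Hopf's lemma, $V(\cdot,1)$ has one sign and $|V(y,1)|\ge cy_1$ in $B_R^+$. Now (4.5) gives $G_n\ge cA_n$, a contradiction.

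*Step 5. Conclusion.* Choose $\delta=c_0/(4C_1)$, and then $\varepsilon\le1/(C_1C_\delta)$. Summing (4.6) and using (4.7), we get $\sum D_n\le C$, uniformly in $e$.

The maximum at $\xi(t)$ is nondegenerate, and $\partial_1W=\frac12\partial_1w_n$ on the plane $x_1=\lambda_n$. Hence (4.4) gives
$$|\xi_1(t)-\lambda_n|\le C(D_{n-1}+D_n)\qquad\text{for }n\le t\le n+1.$$
Applying this to the $N$ coordinate directions shows that $\dot z$ is integrable, and that $\sup_{[n,n+1]}|z-\xi|$ is summable.

Using (4.4) again, we obtain $\int^\infty\|\widetilde W-\widetilde W\circ S\|_{C^1(B_L)}\,dt\le C_L$ for every linear reflection $S$. Every orthogonal map is a product of at most $N$ reflections. Averaging over the orthogonal group finishes the proof. $\square$

## 5. An Intersection Argument and the General Convergence Result

We pass to the moving frame and drop the tildes, so that
$$u_t=\Delta W+h(W)+\dot z\cdot\nabla u .$$
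All limit points are now centered at the origin. Fix $R$ large, and put
$$b(t)=\overline W(R,t),\qquad A(t)=\|W-\overline W\|_{C^1(B_R)},\qquad\mathcal R(t)=\|\Delta W+h(W)\|_{L^\infty(B_R)}.$$
By Propositions 3.4 and 4.1, and interior estimates for the time derivative in the fixed frame,
$$\int^\infty\big(|\dot z|+A+\mathcal R^2\big)dt<\infty.\tag{5.1}$$

By the exterior maximum principle, a limit ground state is determined by its value at $r=R$. Moreover, the limit ground states are ordered outside $B_R$. So it remains to show that $b(t)$ converges.

Suppose it does not. Then the limit set is a family $\{\Phi_b\}$, with $\Phi_b(R)=b$ and $b$ ranging over a nontrivial interval. Write $\phi_b=\Phi_b^{1/m}$.

### 5.1. The family of ground states

The values $\Phi_b(0)$ fill an interval, and radial solutions depend in a $C^2$ way on their value at the origin. For $r\ge R$ we have $|\Phi_b-\Phi_{b'}|\le|b-b'|(R/r)^\mu$. So the derivative with respect to the value at the origin cannot vanish at $r=R$; otherwise it would vanish for all $r\ge R$, and hence identically.

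Therefore $b\mapsto\Phi_b$ is $C^2$ in the interior of its interval. The function $\zeta_b=\partial_b\Phi_b$ satisfies $L_b\zeta_b=0$, where $L_b=\Delta+h'(\Phi_b)$. Also $\zeta_b(R)=1$, and $0<\zeta_b\le(R/r)^\mu$ for $r\ge R$.

**Lemma 5.1.** *For $r\ge R$, uniformly for $b$ in a compact interior interval,*
$$|\Phi_b'|+|\zeta_b'|+|\partial_b\zeta_b|\le C\zeta_b.$$
*If $h'(\Gamma)<0$, then $\zeta_b\le Cr^{-N-1}$. If $h'(\Gamma)=0$, then $|\Phi_b'|/\zeta_b\to0$ as $r\to\infty$.*

*Proof.* In type (C), $\Phi_b=b(R/r)^{N-2}$, and all statements are clear. Consider the other types.

The bound for $\zeta_b'$ follows from Harnack's inequality. Next, $L_b|\Phi_b'|=\frac{N-1}{r^2}|\Phi_b'|$. By the exterior maximum principle, $Q=|\Phi_b'|/\zeta_b$ is nonincreasing, and it satisfies
$$(r^{N-1}\zeta_b^2Q')'=(N-1)r^{N-3}\zeta_b^2Q .$$
If $h'(\Gamma)=0$, then $|h'(\Phi_b)|\le Cr^{-2}$ by Lemma 3.1. So Harnack's inequality holds uniformly on dyadic annuli. Integrating the last equation over $(r,2r)$ gives $-rQ'(r)\ge cQ(2r)$. Hence $Q\to0$ uniformly.

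To bound $\partial_b\zeta_b$, define
$$\bar v=\begin{cases}r^{-N-1}&\text{in type (S), }P=1,\\ \Phi_b-\Gamma&\text{in type (S), }P>1,\\ r^{-\mu}&\text{in type (U).}\end{cases}$$
In each case $L_b\bar v\le0$, so $\zeta_b\le C\bar v$. In the second case this shows that the functions $\Phi_b-\Gamma$ are mutually comparable. In the third case $cr^{2-N}\le\Phi_b-\Gamma\le Cr^{-\mu}$.

For $P>1$ we have $|h''(s)|\le C(s-\Gamma)^{P-2}$, and for $P=1$ the function $h''$ is bounded. A direct computation now gives, in all three cases,
$$-L_b\bar v\ge c\,|h''(\Phi_{b'})|\,\bar v^2\qquad\text{for all }b,b'.$$
Applying the exterior maximum principle to $\zeta_{b'}-\zeta_b$ yields $|\partial_b\zeta_b|\le C\bar v$. Finally,
$$|L_b\partial_b\zeta_b|=|h''(\Phi_b)|\zeta_b^2,\qquad L_b(\zeta_b^2/\bar v)\ge-(\zeta_b/\bar v)^2L_b\bar v\ge c|h''(\Phi_b)|\zeta_b^2.$$
So $C\zeta_b-\zeta_b^2/(c\bar v)$ is a barrier for $\pm\partial_b\zeta_b$ when $C$ is large. $\square$

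Fix an interior interval $I=[b_1,b_2]=[b_0-4\varepsilon,b_0+4\varepsilon]$, so short that $8\varepsilon|\partial_b\zeta_b|\le\zeta_b$ for $b\in I$ and $r\ge R$.

### 5.2. An entropy inequality

Let $T<t_1$ and $b(t_1)=b_0+2\varepsilon$. Let $G$ be the component containing $(R,t_1)$ of
$$\Big\{(r,t)\in[R,\infty)\times[T,t_1]:\ \max_{|x|=r}W(x,t)>\Phi_{b_0+\varepsilon}(r)\Big\}.$$
We identify $G$ with a rotation invariant set of points $(x,t)$. It is bounded, because $\Phi_b$ decays at most exponentially.

The next lemma says that a rise of $b(t)$ across the family must be fed from outside $B_R$.

**Lemma 5.2.** *Assume that $(R,T)\notin G$, and that $b(t)\le b_0+2\varepsilon$ whenever $(R,t)\in G$. If $T$ is large, then*
$$X:=\int_{G\cap\{t=T\}}\zeta_{b_2}(u-\phi_{b_0+\varepsilon})_+\,dx+\iint_G\zeta_{b_2}(W-\Phi_{b_2})_+\,dx\,dt\ge c,$$
*with $c>0$ independent of $T$ and $t_1$.*

*The mirror statement also holds. In it, $b(t_1)=b_0-2\varepsilon$, $G$ is a component of $\{\min_{|x|=r}W<\Phi_{b_0-\varepsilon}\}$, and we assume that $G$ is bounded and $W\ge\Phi_{b_1}$ in $G$.*

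*Proof.* The two statements have the same proof, up to signs. Here $o(1)$ refers to $T\to\infty$, uniformly in $t_1$. Put
$$\beta(t)=b_0+\varepsilon+K\int_T^t|\dot z|=b_0+\varepsilon+o(1),\qquad\mathcal T=\{t:(R,t)\in G\},$$
where $K$ is a large constant. For $t\in\mathcal T$ we have $b(t)\in I$. Put $w=W-\Phi_{b(t)}$; its spherical mean $\bar w$ vanishes at $r=R$.

*Step 1. The exterior.* For $r\ge R$ and $s\ge0$, let $\mathcal B(x,s)$ be the label $b$ with $\phi_b(x)=s$, truncated to $I$. Define
$$\vartheta(x,s,t)=(\mathcal B-\beta(t))_+\,\zeta_{\mathcal B}(x),\qquad\Xi(x,u,t)=\int_0^u\vartheta\,ds.$$
Along the solution, define the Lipschitz vector field
$$\mathbf J=(\mathcal B-\beta)_+\big[\zeta_b\nabla(W-\Phi_b)-(W-\Phi_b)\nabla\zeta_b\big]_{b=\mathcal B}.$$

Where $\beta<\mathcal B<b_2$, we have $W=\Phi_{\mathcal B}$ and $\mathbf J=(\mathcal B-\beta)\zeta^2\nabla\mathcal B$. Using the equations for $\Phi_b$ and $\zeta_b$, we find
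$$\vartheta\,(\Delta W+h(W))=\operatorname{div}\mathbf J-\big(\zeta^2+(\mathcal B-\beta)\zeta\,\partial_b\zeta\big)|\nabla\mathcal B|^2\le\operatorname{div}\mathbf J.$$
Where $W\ge\Phi_{b_2}$, the same inequality holds with the extra term $C\zeta_{b_2}(W-\Phi_{b_2})_+$.

By Lemma 5.1, the partial derivatives of $\vartheta$ satisfy
$$|\nabla_x\vartheta|\le C\zeta_{\mathcal B}\mathbf 1_{\{\mathcal B>\beta\}},\qquad\partial_t\vartheta=-K|\dot z|\zeta_{\mathcal B}\mathbf 1_{\{\mathcal B>\beta\}}.$$
For large $K$ the second absorbs the error that the drift creates through the first. Along the solution we thus have
$$\partial_t[\Xi]\le\operatorname{div}(\mathbf J+\dot z\,\Xi)+C\zeta_{b_2}(W-\Phi_{b_2})_+.$$

Integrate over $G$. Both $\Xi$ and $\mathbf J$ vanish on its relative boundary. On $\partial B_R$, for $t\in\mathcal T$, we have $\mathbf J\cdot x/R=(b-\beta)_+\bar w_r(R)+O(A)$. Since $\Xi\ge0$, (5.1) gives
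$$|\partial B_R|\int_{\mathcal T}(b-\beta)_+\bar w_r(R)\,dt\le CX+o(1).\tag{5.2}$$

*Step 2. The interior.* Let $\|\cdot\|$ be the supremum norm on $B_R$. For $t\in\mathcal T$ we have $\|w\|=o(1)$ and $L_b\bar w=O(\mathcal R+\|w\|^2)$. The radial Dirichlet problem for $L_b$ in $B_R$ is uniquely solvable, because $\zeta_b(R)\ne0$. Hence $\|w\|\le C(\mathcal R+A)$. Also $|\dot b|\le C(\mathcal R+|\dot z|)$.

Green's formula gives
$$\int_{B_R}\zeta_b\,u_t=|\partial B_R|\,\bar w_r(R)+O(\|w\|^2+|\dot z|).$$
Put $\mathcal M(b)=\int_{B_R}a(\Phi_b)\zeta_b^2>0$, and define
$$\mathcal C(t)=\int_{b_1}^{b(t)}(s-\beta)_+\mathcal M(s)\,ds+(b-\beta)_+\int_{B_R}(u-\phi_b)\zeta_b .$$
When we differentiate, the terms containing $\mathcal M\dot b$ cancel, and
$$\dot{\mathcal C}=|\partial B_R|\,(b-\beta)_+\bar w_r(R)+O(\mathcal R^2+A+|\dot z|).$$

The function $\mathcal C$ vanishes at every endpoint of a component of $\mathcal T$, except at $t_1$. There $\mathcal C(t_1)\ge c\varepsilon^2-o(1)$. Integrating over $\mathcal T$ and using (5.1) and (5.2) proves the lemma. $\square$

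### 5.3. General convergence

*Proof of Theorem 1.1.* By Lemma 2.2 and Propositions 3.3, 3.5 and 4.1, it remains to contradict the assumption that $b(t)$ does not converge.

Put $\hat b(t)=b_0+3\varepsilon+K\int_T^t|\dot z|$, which stays in $I$ for large $T$. Since $|\Phi_b'|\le C\zeta_b$, the function $\Phi_{\hat b(t)}$ is a supersolution outside $B_R$. There is a corresponding subsolution, starting from the label $b_0-3\varepsilon$.

*Step 1. The case $h'(\Gamma)<0$.* Take a large $T$ with $b(T)=b_0$. Let $t_1$ be the next time at which $b=b_0+2\varepsilon$. Then
$$\delta:=\sup_{r\ge R}\big(W(\cdot,T)-\Phi_{b_0+\varepsilon}\big)_+\to0\qquad\text{as }T\to\infty.$$
For a small fixed $\kappa>0$, the function $\Phi_{\hat b(t)}+\delta e^{-\kappa(t-T)}$ is a supersolution. It lies above $W$ outside $B_R$ on $[T,t_1]$. Since $\zeta_{b_2}$ is integrable, we get $X\le C\delta$. This contradicts Lemma 5.2.

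*Step 2. High and low points when $h'(\Gamma)=0$.* Call $(r,t)$ *high* if $W>\Phi_{b_0+\varepsilon/2}$ on the whole sphere $|x|=r$ at time $t$. Call it *low* if $W<\Phi_{b_0-\varepsilon/2}$ on that whole sphere.

By Lemma 2.1(a), there is $d>0$ such that $W(x,t)\ge W(y,t)$ whenever $|y|\ge|x|+d$. Since $|\Phi_b'|/\zeta_b\to0$, there is $R_1\ge R+d$ such that, for $r\ge R_1$,
$$\Phi_{b_0+\varepsilon}(r)>\Phi_{b_0+\varepsilon/2}(r-d),\qquad\Phi_{b_0-\varepsilon}(r)<\Phi_{b_0-\varepsilon/2}(r+d).$$
Put $d(r)=\min\{d,(r-R_1)_+\}$. For large $t$ and all $r\ge R$,
$$\begin{aligned}\max_{|x|=r}W>\Phi_{b_0+\varepsilon}(r)&\ \Longrightarrow\ (r-d(r),t)\text{ is high},\\ \min_{|x|=r}W<\Phi_{b_0-\varepsilon}(r)&\ \Longrightarrow\ (r+d(r),t)\text{ is low}.\end{aligned}\tag{5.3}$$
For $r\ge R_1+d$ this follows from the inequalities above. For smaller $r$ it holds because $W$ is uniformly close on $B_{R_1+2d}$ to a member of the ordered family $\{\Phi_b\}$.

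*Step 3. Counting the oscillations.* Take $t_0=T$ large, with $b(T)=b_0-2\varepsilon$. For $k\ge1$, let $t_k$ be the first time after $t_{k-1}$ at which $b=b_0+2\varepsilon$ if $k$ is odd, and $b=b_0-2\varepsilon$ if $k$ is even.

We claim that there are paths $\Sigma_k$ in $[R,\infty)\times[T,t_k]$, joining $(R,t_k)$ to a point $(r_k,T)$, that consist of high points for odd $k$ and of low points for even $k$. For $\Sigma_0$ take the single point $(R,T)$.

Suppose $\Sigma_{k-1}$ is given and $k$ is odd. Let $G$ be the component of Section 5.2, with $t_k$ in place of $t_1$. It is disjoint from the low path $\Sigma_{k-1}$. By the Jordan curve theorem, it meets $r=R$ only at times in $(t_{k-1},t_k]$. At such times $b\le b_0+2\varepsilon$, so Lemma 5.2 applies.

If $G$ did not meet $t=T$, comparison with $\Phi_{\hat b(t)}$ in $G$ would give $W\le\Phi_{b_2}$ there. Then $X=0$, which is impossible. So $G$ contains a path from $(R,t_k)$ to $t=T$. By (5.3), moving this path by $-d(r)$ gives $\Sigma_k$.

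For even $k$ we use the mirror statement. A component that does not meet $t=T$ is bounded, since $W<\Phi_{b_1}$ for all large $r$ on $[T,t_k]$. The subsolution gives $W\ge\Phi_{b_1}$ in it. The rest of the argument is the same, and the claim follows.

Consecutive paths are disjoint, so $r_0<r_1<r_2<\cdots$. The high points at time $T$ form a bounded set, so $r_k$ converges. The points $(r_k,T)$ are alternately high and low, which contradicts the continuity of $W(\cdot,T)$.

Thus $b(t)$ converges, and so does $z(t)$. If $\gamma=0$, the convergence is uniform because $M(r)\to0$. $\square$

## 6. Analytic, Monostable, Bistable and Combustion Reactions

*Proof of Theorem 1.2.* The case $f\equiv0$ is classical. Otherwise every zero has a finite integer order $p$, and $P=p$ when $m=1$ or $\gamma>0$. A dominant zero is then admissible unless $N\ge3$, $f^{(p)}(\gamma)>0$ and $\frac N{N-2}<p\le p_S$. The integer solutions of these inequalities are the five listed pairs. $\square$

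*Proof of Theorem 1.3.* By comparison, $u$ is bounded and $\limsup_{t\to\infty}\|u\|_\infty\le1$. If $\gamma=1$, Lemma 2.3 gives $u\to1$ locally uniformly. The other dominant zeros are the points of $[0,\theta]$ in the combustion case, and $0$ in the other two cases. They are admissible, so Theorem 1.1 applies. $\square$

**Remark 6.1.** In type (C), $f$ may have a corner at $\theta$. It suffices that $f$ be locally Lipschitz and of class $C^2$ on $[\theta,\infty)$. The ground states cross the level $\theta$ transversally, so only the following points change.

- In Section 4, $\mathfrak c-h'(\Phi_n)$ tends to zero boundedly in $L^1_{loc}$. By (4.4), the resulting error is $o(1)(D_{n-1}+D_n)$.
- In $B_R$, $\zeta_b$ is only Lipschitz in $b$, which is all that Lemma 5.2 uses there.
- The remainder $h(W)-h(\Phi_b)-h'(\Phi_b)w$ is $O(\|w\|)$ on a shell of width $O(\|w\|)$. So its contribution to Step 2 of Lemma 5.2 is still $O(\|w\|^2)$.

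## 7. Appendix: Fast Decay at a Positive Zero of Type (U)

We finish the proof of Proposition 3.3. Here $\gamma>0$, $P$ is even, and $N-2-2\alpha>0$. Put
$$V_n(y,s)=R_n^\alpha\,v(R_ny,R_n^2s),\qquad s_n=t_n/R_n^2.$$
Then $V_n=\varepsilon$ at some point with $|y|=1$ and $s=s_n$. By (3.2), $s_n$ stays away from $0$.

*Step 1. The limit.* Pass to a subsequence for which either (a) $s_n\to s_*<\infty$, or (b) $s_n\to\infty$. In case (b), shift time by $s_n$ and put $s_*=0$.

By Lemma 3.1, $V_n$ converges for $y\ne0$ to a radial nonincreasing function $V$. After constant changes of units,
$$V_s=\Delta V+|V|^P,$$
for $s>0$ in case (a) and for all real $s$ in case (b). Moreover, $V(\cdot,s_*)$ is positive somewhere.

Put $k(s)=((P-1)s)^{-\alpha/2}$ in case (a), and $k=0$ in case (b). The limit of $V$ as $|y|\to\infty$ solves the corresponding ordinary differential equation on the whole time interval. Hence $Y=V+k\ge0$. Lemma 3.1 and the choice of $t_n$ give $Y\le C|y|^{-\alpha}$, together with
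$$\text{(a)}\ \ Y\le C|y|^{-\alpha}(s/|y|^2)^L\ \text{ for }|y|^2\ge s,\qquad\text{(b)}\ \ Y\le C|y|^{-\mu}\ \text{ for }|y|\ge1,\ s\le0.\tag{7.1}$$
Interior estimates give matching bounds for $\nabla Y$.

The function $Y$ solves $Y_s=\Delta Y+\mathsf g(k,Y)$, where $\mathsf g(k,Y)=|Y-k|^P-k^P$. Put $\mathsf G=\int_0^Y\mathsf g$. The strict convexity of $\mathsf g$ in $Y$ gives, for $Y>0$,
$$Y\mathsf g>2\mathsf G,\qquad\partial_k\mathsf G=-\big(\mathsf g+Pk^{P-1}Y\big)\le0.\tag{7.2}$$

*Step 2. A monotonicity formula.* Let $S=s_*+1$, and introduce the similarity variables of [GK]:
$$\xi=\frac y{\sqrt{S-s}},\qquad\tau=-\log(S-s),\qquad w=(S-s)^{\alpha/2}Y,\qquad\hat k=(S-s)^{\alpha/2}k.$$
Note that $\hat k$ is nonincreasing. With $d\varrho=e^{-|\xi|^2/4}d\xi$, put
$$\mathcal F=\int\Big(\frac12|\nabla w|^2+\frac\alpha4w^2-\mathsf G(\hat k,w)\Big)d\varrho .$$
Multiplying the equation for $w$ by $w_\tau$ and by $w$, and using (7.2), we get in the sense of distributions
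$$\mathcal F'\le-\int w_\tau^2\,d\varrho,\qquad\frac12\frac d{d\tau}\int w^2\,d\varrho=-2\mathcal F+\int(w\mathsf g-2\mathsf G)\,d\varrho .\tag{7.3}$$

To justify this at the origin, insert the cutoff $\chi_\delta=1-\chi(y/\delta)$. Near the origin, $|V|+|y||\nabla V|+|y|^2|V_s|\le C|y|^{-\alpha}$. So all error terms are $O(\delta^{N-2-2\alpha})$, except one on the right of the first relation:
$$-\iint\varphi(s)\,V_s\nabla V\cdot\nabla\chi_\delta ,$$
where $\varphi\ge0$ is a test function.

For the original solution, the local energy identity reads
$$\frac d{dt}\int(1-\chi_\delta)\,\mathcal E=-\int(1-\chi_\delta)\,u_tW_t+\int W_t\nabla W\cdot\nabla\chi_\delta,$$
with $\chi_\delta$ evaluated at $x/R_n$. By (3.1), $|\mathcal E|\le C(1+r)^{-2-2\alpha}$ on the support of $1-\chi_\delta$. Rescaling and letting $n\to\infty$ shows that the exceptional term is at most $C\delta^{N-2-2\alpha}$. Letting $\delta\to0$ proves (7.3).

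*Step 3. Conclusion.* In case (a), (7.1) gives $|\mathcal F|\le Cs^{(N-2)/2-\alpha}$, which tends to $0$ as $s\to0$. In case (b), it gives $\mathcal F\to0$ as $s\to-\infty$, because $\alpha<\frac{N-2}2<\mu$. By (7.3), $\mathcal F\le0$ at all times.

The integral $\int w^2d\varrho$ is bounded, since $w\le C|\xi|^{-\alpha}$. If $\mathcal F$ were ever negative, (7.2) and (7.3) would make this integral grow linearly. Hence $\mathcal F\equiv0$ and $w_\tau=0$.

The second relation in (7.3), together with (7.2), now gives $w\equiv0$. Thus $V(\cdot,s_*)=-k(s_*)\le0$, which contradicts Step 1. $\square$
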